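\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,stmaryrd,hyperref}

\newcommand{\cv}{\varoast}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Bernoulli clock of a multiset]{The Bernoulli clock of a multiset: Bernstein positivity, equidistribution and the greatest multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

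\begin{abstract}
The normalized Bernoulli polynomials $b_n=B_n/n!$ are, up to sign, the circular convolution powers of $b_1$. El Maazouz and Pitman deduced from this the law of the final hour $I_n$ of the \emph{Bernoulli clock}, a walk around a random permutation of $1^2\cdots n^2$, and posed two conjectures and a question. We settle all three and extend their description to every multiset $1^{m_1}\cdots n^{m_n}$. The starting point is that the circular convolution of non-zero polynomials with non-negative Bernstein coefficients in degrees $N$ and $N'$ has positive Bernstein coefficients in degree $N+N'$. When all $m_i\ge2$, we show that $I_n$ is asymptotically uniform if and only if $\sum m_i^{-2}\to\infty$, and we find the leading term of its distance to uniformity. For $m_i=2$ this proves the conjectured approximation of the law of $I_n$ by $b_n$, with a normalized error of exact order $1/n$. We determine for every $n$ the greatest $c_n$ such that $1-c_nb_n$ has non-negative Bernstein coefficients in degree $n$. We also show that the number of turns of the clock always has a real-rooted generating polynomial.
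\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{Bernoulli polynomials} $B_n(x)$ go back to Jakob Bernoulli's evaluation of sums of powers. In the normalization $b_n(x):=B_n(x)/n!$ they are determined by
\begin{equation}\label{eq:char}
b_0=1,\qquad b_n'=b_{n-1},\qquad \int_0^1b_n(x)\,dx=0\qquad(n\ge1).
\end{equation}
We shall use the following classical properties, in which $B_n:=B_n(0)$:
\begin{equation}\label{eq:classical}
\begin{gathered}
B_n(x)=\sum_{i=0}^n\binom ni B_{n-i}\,x^i,\qquad b_n(1-x)=(-1)^nb_n(x),\\
b_n(0)=-\sum_{\ell\ne0}(2\pi\ii\ell)^{-n}\qquad(n\ge2).
\end{gathered}
\end{equation}

Identify the circle $\R/\Z$ with $[0,1)$. The \emph{circular convolution} of $f$ and $g$ is then
\begin{equation}\label{eq:conv}
(f\cv g)(x)=\int_0^xf(v)g(x-v)\,dv+\int_x^1f(v)g(1+x-v)\,dv .
\end{equation}
El Maazouz and Pitman \cite[Theorem 1.1 and Corollary 1.2]{EP} proved that
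\begin{equation}\label{eq:bb}
1\cv b_i=0,\qquad b_i\cv b_j=-b_{i+j}\qquad(i,j\ge1),
\end{equation}
and gave these identities a combinatorial meaning through the following model.

Let $m_1,\dots,m_n$ be positive integers with sum $M$. Label the hours $1,\dots,M$ of a clock by a uniform random permutation of the multiset $1^{m_1}\cdots n^{m_n}$. A walker leaves the origin and, always going clockwise, stops at the next label $1$, then at the next label $2$, and so on. Let $I_n$ be the hour of the $n$th stop, and $D_n$ the number of times the walker has wrapped around. The event $(D_n=0)$ is the one studied by Horton and Kurn \cite{HK} and by Clifton et al.\ \cite{CDHSY}.

The clock has a continuous companion. Let $S_n=X_1+\dots+X_n$, where the $X_i$ are independent and $X_i$ has the beta$(1,m_i)$ density $g_{m_i}$, with $g_m(x):=m(1-x)^{m-1}$. The fractional part $S_n^\circ$ has density
\[
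p:=g_{m_1}\cv\cdots\cv g_{m_n}.
\]
For a polynomial $f$ of degree at most $N$, define its \emph{Bernstein coefficients} $[f]_{k,N}$ by
\[
f(x)=\sum_{k=0}^N[f]_{k,N}\binom Nk x^k(1-x)^{N-k}.
\]
As recalled in Section \ref{sec:clock}, the two models are linked by
\begin{equation}\label{eq:link}
M\,\P(I_n=k)=[p]_{k-1,M-1}\qquad(1\le k\le M).
\end{equation}

The law of $I_n$ is found in \cite{EP} when every $m_i$ equals $2$, in which case $p=1-2^nb_n$. Three problems about this case are left open there. Conjecture 3.6 predicts that the rescaled differences $\delta_{k:2n}:=\frac1{2n}-\P(I_n=k)$ approximate $b_n$ uniformly. Conjecture 3.7 predicts that $1-2^nb_n$ has positive Bernstein coefficients already in degree $n$. Question 3.8 asks for the greatest multiplier $c_n$ such that those of $1-c_nb_n$ are non-negative. We know of no later work on these problems.

This article solves all three, the first two for arbitrary multisets. Let $\C_N$ be the cone of polynomials of degree at most $N$ whose Bernstein coefficients in degree $N$ are non-negative.

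\begin{theorem}\label{thm:cone}
If $f\in\C_N$ and $g\in\C_{N'}$ are non-zero, then $f\cv g$ has degree at most $N+N'$, and all its Bernstein coefficients in degree $N+N'$ are strictly positive.
\end{theorem}

By \eqref{eq:bb}, the degree $N+N'$ cannot be lowered. Since $g_m\in\C_{m-1}$, we obtain the following.

\begin{corollary}\label{cor:pos}
For $n\ge2$ and any $m_1,\dots,m_n$, the density $p$ has strictly positive Bernstein coefficients in degree $M-n$. In particular, so does $1-2^nb_n$ in degree $n$.
\end{corollary}

This is Conjecture 3.7. (For $n=1$ the coefficients of $1-2b_1$ are $2$ and $0$, so there ``positive'' must be read in the weak sense.)

If some $m_i=1$, then $p=1$ and $I_n$ is exactly uniform. Otherwise the distance from uniformity is governed by the real numbers $V$, $\rho>0$ and $\theta$ defined by
\[
V:=\sum_{i=1}^n\frac1{m_i^2},\qquad \rho e^{\ii\theta}:=\E\, e^{2\pi\ii S_n}=\prod_{i=1}^n\int_0^1e^{2\pi\ii x}g_{m_i}(x)\,dx .
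\]
We shall see that $e^{-2\pi^2V}\le\rho\le e^{-V/2}$. Throughout, $C$, $V_0$ and the constants implied by $O(\cdot)$ are absolute. In particular they do not depend on the multiplicities.

\begin{theorem}\label{thm:main}
There is a constant $V_0$ with the following property. Suppose that all $m_i\ge2$ and $V\ge V_0$. Let $N\ge M-n$, $0\le k\le N$ and $x=k/N$. Then
\begin{align}
p(x)&=1+2\rho\cos(2\pi x-\theta)+O\big(\rho\,(4/5)^V\big),\label{eq:main1}\\
[p]_{k,N}&=p(x)+\frac{4\pi^2\rho}{N}\Big(x(1-x)\cos(2\pi x-\theta)+O\big(N^{-1}+(4/5)^V\big)\Big).\label{eq:main2}
\end{align}
\end{theorem}

The choice $N=M-1$ describes the law of $I_n$. Let $\Delta:=\frac12\sum_k|\P(I_n=k)-1/M|$ be its total variation distance from the uniform law.

\begin{corollary}\label{cor:tv}
For every multiset with all $m_i\ge2$ we have $\rho/2\le\Delta\le C\rho$. Along any sequence of such multisets, $\Delta\to0$ if and only if $V\to\infty$, and then
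\[
\Delta\sim\frac{2\rho}\pi,\qquad \max_k|M\,\P(I_n=k)-1|\sim2\rho .
\]
\end{corollary}

\begin{corollary}\label{cor:conj}
For the multiset $1^2\cdots n^2$, uniformly in $1\le k\le2n$ and with $x=\frac{k-1}{2n-1}$,
\[
2n\pi^n\delta_{k:2n}-(2\pi)^nb_n(x)=-\frac{2\pi^2}{n}\,x(1-x)\cos\Big(2\pi x-\frac{n\pi}2\Big)+O(n^{-2}).
\]
\end{corollary}

So Conjecture 3.6 holds. The error is of exact order $1/n$, and does not decay at the geometric rate suggested by the plots in \cite{EP}. Finally, we answer Question 3.8.

\begin{theorem}\label{thm:cn}
For every $n\ge1$,
\[
c_n=n!\,\Big|\sum_{i=0}^{k_n}\binom{k_n}{i}B_{n-i}\Big|^{-1},\qquad\text{where}\quad
k_n=\begin{cases}0,&n\equiv2\pmod4,\\ \lceil n/4\rceil,&n\text{ odd},\\ n/2,&n\equiv0\pmod 4.\end{cases}
\]
Moreover $c_n=\frac12(2\pi)^n\big(1-\kappa_n/n+O(n^{-2})\big)$, where $\kappa_n=0$, $3\pi^2/8$ and $\pi^2/2$ in these three cases respectively.
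\end{theorem}

The sequence $c_n$ begins $2,\ 12,\ 36,\ 180,\ 1800,\ 30240,\ 105840,\ 529200$.

Section \ref{sec:conv} proves Theorem \ref{thm:cone}. In Section \ref{sec:clock} we express the law of $I_n$ through Bernoulli numbers for every multiset, and show that $D_n$ is distributed as a sum of independent indicators. Section \ref{sec:unif} proves Theorem \ref{thm:main} and its corollaries, and also treats the range where $V$ stays bounded. Section \ref{sec:cn} proves Theorem \ref{thm:cn}. Two explicit estimates are deferred to the appendices.

\section{Circular convolution of Bernstein polynomials}\label{sec:conv}

Write $\|f\|_N:=\max_k|[f]_{k,N}|$. We use the following standard facts \cite{Lorentz}. Multiplication by $x+(1-x)$ shows that $\C_N\subset\C_{N+1}$ and $\|f\|_{N+1}\le\|f\|_N$. Also $|f|\le\|f\|_N$ on $[0,1]$, and
\begin{equation}\label{eq:bern}
[f']_{k,N-1}=N\big([f]_{k+1,N}-[f]_{k,N}\big),\qquad \int_0^1f=\frac1{N+1}\sum_{k=0}^N[f]_{k,N},\qquad [x^i]_{k,N}=\frac{\binom ki}{\binom Ni}.
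\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Put $y=1-x$. By bilinearity we may take $f=x^ay^b$ and $g=x^cy^d$, with $a+b=N$ and $c+d=N'$. Let $r=a+c$ and $t=b+d$. Substitute $v=xs$ in the first integral of \eqref{eq:conv} and $v=x+ys$ in the second. They become
\begin{align*}
x^{r+1}\int_0^1s^a(1-s)^c\,\big(1-s+sy\big)^b\big(s+(1-s)y\big)^d\,ds&=x^{r+1}\sum_{j=0}^t\lambda_jy^j,\\
y^{t+1}\int_0^1(1-s)^bs^d\,\big(s+(1-s)x\big)^a\big(1-s+sx\big)^c\,ds&=y^{t+1}\sum_{j=0}^r\mu_jx^j,
\end{align*}
where all the $\lambda_j$ and $\mu_j$ are positive. The two leading coefficients agree:
\[
\lambda_t=\int_0^1s^N(1-s)^{N'}ds=\int_0^1(1-s)^Ns^{N'}ds=\mu_r .
\]
Since $x^{r+1}y^t+x^ry^{t+1}=x^ry^t$, we get
\[
f\cv g=\lambda_t\,x^ry^t+\sum_{j<t}\lambda_j\,x^{r+1}y^j+\sum_{j<r}\mu_j\,x^jy^{t+1}.
\]
Every monomial here has total degree at most $r+t=N+N'$. Raise each to that degree by multiplying by a power of $x+y=1$. The coefficient of $x^ky^{r+t-k}$ is then a sum of non-negative terms. It receives a positive contribution from $\lambda_t$ if $k=r$, from $\lambda_0$ if $k>r$, and from $\mu_0$ if $k<r$.
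\end{proof}

\begin{corollary}\label{cor:contract}
If $\deg f\le N$ and $g\in\C_{N'}$ has integral $1$, then $\|f\cv g\|_{N+N'}\le\|f\|_N$.
\end{corollary}

\begin{proof}
Both polynomials $\|f\|_N\pm f$ lie in $\C_N$, and $1\cv g=1$.
\end{proof}

\begin{lemma}\label{lem:deriv}
For $m\ge2$ and every polynomial $f$, we have $(f\cv g_m)'=m\,(f-f\cv g_{m-1})$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:conv} gives $(f\cv g)'=(g(0)-g(1))f+f\cv g'$. Here $g_m(0)-g_m(1)=m$ and $g_m'=-mg_{m-1}$.
\end{proof}

\section{The Bernoulli clock of a multiset}\label{sec:clock}

We first recall the coupling of \cite[Sections 3 and 5]{EP}. Place $M$ independent uniform points on the circle, $m_i$ of them with label $i$. Read in clockwise order, the labels form a uniform permutation of the multiset, which is independent of the order statistics $U_{1:M}<\dots<U_{M:M}$. Seen from the previous stop, the points labelled $i$ are independent and uniform. So the successive steps of the walker are independent with densities $g_{m_i}$, and
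\[
D_n=\lfloor S_n\rfloor,\qquad S_n^\circ=U_{I_n:M}.
\]
The density of $U_{k:M}$ is $M\binom{M-1}{k-1}x^{k-1}(1-x)^{M-k}$, which gives \eqref{eq:link}. In particular, the law of $I_n$ is unchanged by a reordering of the $m_i$.

\subsection{The distribution of $I_n$}

\begin{proposition}\label{prop:law}
Define integers $\gamma_j$ by
\[
\sum_j\gamma_jz^j=\prod_{i=1}^n\ \sum_{j=1}^{m_i-1}(-1)^{j-1}\frac{m_i!}{(m_i-j)!}\,z^j .
\]
Then $p=1-\sum_j\gamma_jb_j$, and for $1\le k\le M$
\[
\P(I_n=k)=\frac1M-\frac1M\sum_{j=n}^{M-n}\frac{\gamma_j}{j!}\sum_{i=0}^j\frac{\binom ji\binom{k-1}i}{\binom{M-1}i}\,B_{j-i}.
\]
If all $m_i\ge2$, the sequence $\P(I_n=k)-1/M$ is symmetric or antisymmetric under $k\mapsto M+1-k$ if and only if all $m_i=2$.
\end{proposition}

\begin{proof}
From $g_m'=-mg_{m-1}$, $\int_0^1g_m=1$ and \eqref{eq:char}, induction on $m$ gives
\[
g_m=1-\sum_{j=1}^{m-1}(-1)^{j-1}\frac{m!}{(m-j)!}\,b_j .
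\]
By \eqref{eq:bb}, the $-b_j$ multiply under $\cv$ like the powers $z^j$. This gives the formula for $p$. The law of $I_n$ follows from \eqref{eq:link}, \eqref{eq:classical} and \eqref{eq:bern}.

Reversing the Bernstein coefficients replaces $x$ by $1-x$. By \eqref{eq:classical}, the symmetry or antisymmetry therefore holds exactly when all indices $j$ with $\gamma_j\ne0$ have the same parity. This is so if all $m_i=2$. Otherwise $\gamma_n=\prod_i m_i$ and $\gamma_{n+1}=-\gamma_n\sum_{i:\,m_i\ge3}(m_i-1)$ are both non-zero.
\end{proof}

\begin{example}
For $1^22^3$ we have $p=1-6b_2+12b_3$, so $\P(I_2=1)=p(0)/5=1/10$. Indeed, $22211$ is the only one of the ten permutations with $I_2=1$.
\end{example}

\subsection{The distribution of $D_n$}

When all $m_i=1$, the law of $D_n$ is given by the Eulerian numbers, whose generating polynomial has only real zeros by a theorem of Frobenius; see \cite[Remark A.2]{Janson}. This persists for every multiset. The proof is a continuous form of the method of interlacing families, as used for instance in \cite{SV}.

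\begin{theorem}\label{thm:real}
Let $X_1,\dots,X_n$ be any independent variables with log-concave densities supported in $[0,1]$, and let $S_j=X_1+\dots+X_j$. Then the polynomial $\E\,t^{\lfloor S_n\rfloor}$ has only real zeros. In particular, for every multiset, $D_n$ is distributed as a sum of independent indicator variables.
\end{theorem}

\begin{proof}
Fix a complex $t\neq0$ with argument $\alpha\in(0,\pi)$. For $j\ge1$, the function $Z_j(u):=\E\,t^{\lfloor u+S_j\rfloor}$ is continuous on $\R$ and satisfies $Z_j(u+1)=tZ_j(u)$. We claim that it has no zeros, and that it has a continuous non-decreasing argument $\psi_j$ with $\psi_j(u+1)=\psi_j(u)+\alpha$.

For $j=1$ this holds because $Z_1(u)$ moves monotonically along the segment from $1$ to $t$ as $u$ goes from $0$ to $1$. Assume the claim for $j$, and let $f$ be the density of $X_{j+1}$, so that
\[
Z_{j+1}(u)=\int f(y-u)Z_j(y)\,dy .
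\]
For $u\le y\le u+1$, the value $Z_j(y)$ lies in the sector of non-zero numbers with argument in $[\psi_j(u),\psi_j(u)+\alpha]$. As $\alpha<\pi$, the average $Z_{j+1}(u)$ lies in the same sector. This defines a continuous argument $\psi_{j+1}(u)$ in that interval, and $\psi_{j+1}(u+1)=\psi_{j+1}(u)+\alpha$.

By uniform continuity, choose $\epsilon>0$ such that $\psi_j(u+1+\epsilon)-\psi_j(u)<\pi$ for all $u$. For $u<u'\le u+\epsilon$, the imaginary part of $\overline{Z_{j+1}(u)}Z_{j+1}(u')$ equals
\[
\iint_{u\le y<y'\le u'+1}\big[f(y-u)f(y'-u')-f(y'-u)f(y-u')\big]\Im\big(\overline{Z_j(y)}Z_j(y')\big)\,dy\,dy'.
\]
The bracket is non-negative by log-concavity, and the last factor is non-negative by the choice of $\epsilon$. Also $|\psi_{j+1}(u')-\psi_{j+1}(u)|<\pi$. Hence $\psi_{j+1}(u')\ge\psi_{j+1}(u)$, and the claim follows.

Thus the real polynomial $\E\,t^{\lfloor S_n\rfloor}=Z_n(0)$ has no zero in the open upper half-plane, so its zeros are real. They are non-positive, so it factors into generating functions of indicators. Finally, each $g_m$ is log-concave.
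\end{proof}

\section{Convergence to the uniform distribution}\label{sec:unif}

In this section $2\le m_1\le\dots\le m_n$. Fourier series control the values of $p$, and the task is to pass from values to Bernstein coefficients with an error that is small compared with $\rho$.

\subsection{Comparing Bernstein coefficients with values}

Part (i) of the next lemma is a familiar bound for B\'ezier control polygons \cite{NPL}. Part (ii) is a quantitative form of Voronovskaya's theorem \cite{Lorentz}.

\begin{lemma}\label{lem:vor}
Let $\deg f\le N$ and $x=k/N$, with $0\le k\le N$.
\begin{enumerate}
\item[(i)] If $N\ge2$, then $|[f]_{k,N}-f(x)|\le\|f''\|_{N-2}/(8(N-1))$.
\item[(ii)] If $N\ge4$ and $A:=\|f'''\|_{N-3}+\|f^{(4)}\|_{N-4}$, then
\[
[f]_{k,N}=f(x)-\frac{x(1-x)}{2(N-1)}f''(x)+O(A/N^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$ and $k=N$ we have $[f]_{k,N}=f(x)$, so let $0<k<N$. Every sequence $(a_j)$ satisfies
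\[
a_j=a_k+\frac{j-k}2(a_{k+1}-a_{k-1})+\sum_iw_{ij}\,(a_{i+1}-2a_i+a_{i-1}),
\]
where $w_{kj}=|j-k|/2$, $w_{ij}=|j-i|$ for $i$ strictly between $k$ and $j$, and $w_{ij}=0$ otherwise. The sequences $(j-k)^2$ and $(j-k)^3$ give
\[
\sum_iw_{ij}=\frac{(j-k)^2}2,\qquad\sum_iw_{ij}(i-k)=\frac{(j-k)^3-(j-k)}6 .
\]
Now take $a_j=[f]_{j,N}$, and let $K$ be binomial$(N,x)$. Then $\E K=k$ and $\E\,a_K=f(x)$, so by \eqref{eq:bern}
\begin{equation}\label{eq:peano}
f(x)-[f]_{k,N}=\frac1{N(N-1)}\,\E\sum_iw_{iK}\,[f'']_{i-1,N-2}.
\end{equation}
Since $\E(K-k)^2=Nx(1-x)\le N/4$, this proves (i).

For (ii), apply (i) to $f''$, note that $|\frac{i-1}{N-2}-\frac iN|\le\frac1N$, and use Taylor's formula:
\[
[f'']_{i-1,N-2}=f''(x)+\frac{i-k}Nf'''(x)+O\Big(\frac AN+\frac{A(i-k)^2}{N^2}\Big).
\]
Insert this in \eqref{eq:peano}, and use $|\E(K-k)^3|\le N$ and $\E(K-k)^4\le N^2$.
\end{proof}

\subsection{The derivatives of the density}

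Write $\widehat f(\ell):=\int_0^1f(x)e^{-2\pi\ii\ell x}dx$. The following bounds are proved in Appendix \ref{app:fourier}.

\begin{lemma}\label{lem:fourier}
For integers $m\ge2$ and $|\ell|\ge2$,
\[
e^{-2\pi^2/m^2}\le|\widehat g_m(1)|\le e^{-1/(2m^2)},\qquad |\widehat g_m(\ell)|\le|\widehat g_m(1)|\Big(1+\frac{\ell^2}{4m^2}\Big)^{-1/2}.
\]
\end{lemma}

In particular $e^{-2\pi^2V}\le\rho\le e^{-V/2}$. Let $h(x):=2\rho\cos(2\pi x-\theta)$, which is the contribution of $\ell=\pm1$ to the Fourier series of $p$.

\begin{lemma}\label{lem:sup}
If $V\ge1$ and $0\le j\le2V$, then $|(p-1-h)^{(j)}|\le C(8\pi)^j(4/5)^V\rho$ on $[0,1]$.
\end{lemma}

\begin{proof}
As $4/m^2\le1$, Bernoulli's inequality gives $1+\ell^2/(4m^2)\ge(1+\ell^2/16)^{4/m^2}$. So Lemma \ref{lem:fourier} yields $|\widehat p(\ell)|\le\rho\,(1+\ell^2/16)^{-2V}$ for $|\ell|\ge2$. Using $|\ell|\le4(1+\ell^2/16)^{1/2}$ and $j\le 2V$,
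\[
\sum_{|\ell|\ge2}|2\pi\ell|^j|\widehat p(\ell)|\le\rho\,(8\pi)^j\sum_{|\ell|\ge2}\Big(1+\frac{\ell^2}{16}\Big)^{-V}\le\rho\,(8\pi)^j\Big(\frac45\Big)^{V-1}\sum_{\ell\in\Z}\frac1{1+\ell^2/16}.
\]
The Fourier series may therefore be differentiated $j$ times term by term, and the bound follows.
\end{proof}

The next bound is crude, but it concerns Bernstein coefficients. This is where Theorem \ref{thm:cone} enters.

\begin{lemma}\label{lem:crude}
If $V\ge4$, $N\ge M-n$ and $0\le j\le2V-1$, then $\|p^{(j)}\|_{N-j}\le2^jN^{(j+1)/3}$.
\end{lemma}

\begin{proof}
Since $V\le n/4$, we have $j<n$. Let $T_if:=m_i(f-f\cv g_{m_i-1})$. These operators commute with each other and with circular convolution. By Lemma \ref{lem:deriv} and induction on $j$,
\[
p^{(j)}=T_1\cdots T_j\,(g_{m_{j+1}}\cv\cdots\cv g_{m_n}).
\]
Corollary \ref{cor:contract} gives $\|T_if\|_{L+m_i-2}\le2m_i\|f\|_L$ whenever $\deg f\le L$. It also shows that the convolution in parentheses has norm at most $\|g_{m_{j+1}}\|_{m_{j+1}-1}=m_{j+1}$ in degree $\sum_{i>j}(m_i-1)$. The degrees add up to $M-n-j\le N-j$, so
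\[
\|p^{(j)}\|_{N-j}\le2^jm_1\cdots m_{j+1}\le2^jm_{j+1}^{\,j+1}.
\]
Next, $(n-j)/m_{j+1}^2\ge\sum_{i>j}m_i^{-2}\ge V-j/4\ge V/2$. Hence
\[
N\ge(n-j)(m_{j+1}-1)\ge Vm_{j+1}^3/4\ge m_{j+1}^3. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Formula \eqref{eq:main1} is the case $j=0$ of Lemma \ref{lem:sup}. For \eqref{eq:main2}, put $A_j:=\|p^{(j)}\|_{N-j}$ and note that $N\ge M-n\ge n\ge4V$. For $1\le j\le2V-1$ we have $8(N-j-1)\ge4N$. So Lemma \ref{lem:vor}(i), applied to $p^{(j)}$, and Lemma \ref{lem:sup} give
\[
A_j\le C(8\pi)^j\rho+\frac{A_{j+2}}{4N}.
\]
Let $j\in\{3,4\}$ and $r=\lfloor V\rfloor-3$, so that $j+2r\le2V-1$. Iterate the inequality $r$ times and bound $A_{j+2r}$ by Lemma \ref{lem:crude}:
\[
A_j\le C(8\pi)^4\rho\sum_{s=0}^{r-1}\Big(\frac{16\pi^2}N\Big)^s+16\,N^{(5-r)/3}.
\]
If $V_0$ is large enough, the geometric sum is at most $2$, and the last term is at most
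\[
16\,(4V)^{3-V/3}\le e^{-2\pi^2V}\le\rho .
\]
Thus $A_3+A_4=O(\rho)$, and Lemma \ref{lem:vor}(ii) gives
\[
[p]_{k,N}=p(x)-\frac{x(1-x)}{2(N-1)}p''(x)+O(\rho/N^2).
\]
Finally, $p''=-4\pi^2h+O(\rho(4/5)^V)$ by Lemma \ref{lem:sup}.
\end{proof}

\subsection{The distance to uniformity}

Let $\Delta^\circ:=\frac12\int_0^1|p-1|$ be the analogue of $\Delta$ for $S_n^\circ$.

\begin{proof}[Proof of Corollary \ref{cor:tv}]
By \eqref{eq:link}, expanding $p-1$ in the Bernstein basis of degree $M-1$ gives $\Delta\ge\Delta^\circ$. Also $\Delta^\circ\ge|\widehat p(1)|/2=\rho/2$. For $V\ge V_0$, Theorem \ref{thm:main} gives
\[
M\,\P(I_n=k)-1=2\rho\Big(\cos\Big(2\pi\frac{k-1}{M-1}-\theta\Big)+O\big(M^{-1}+(4/5)^V\big)\Big).
\]
Since $M\ge8V$ and $\int_0^1|\cos2\pi x|\,dx=2/\pi$, this yields both asymptotic formulas, and also $\Delta\le C\rho$. For $V<V_0$ we have $\Delta\le1\le e^{2\pi^2V_0}\rho$. The criterion follows because $\rho\to0$ exactly when $V\to\infty$.
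\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Here $V=n/4$. Since $\widehat g_2(1)=1/(\pi\ii)$, we have $\rho=\pi^{-n}$ and $\theta=n\pi/2$. By \eqref{eq:link}, the left side equals $(p(x)-[p]_{k-1,2n-1})/\rho$. Apply \eqref{eq:main2} with $N=2n-1$. The finitely many $n<4V_0$ are absorbed in the implied constant.
\end{proof}

When $V$ stays bounded, Corollary \ref{cor:tv} gives only the order of $\Delta$. The next estimate reduces its limiting value to that of $\Delta^\circ$. We do not claim that the exponent is optimal.

\begin{proposition}\label{prop:all}
For every multiset with all $m_i\ge2$, we have $0\le\Delta-\Delta^\circ\le3M^{-1/12}$.
\end{proposition}

\begin{proof}
Suppose first that $m_1\le M^{5/12}$, which forces $n\ge2$. Let $N=M-1$, $a_i=[p]_{i,N}$ and $\bar p(x)=a_{\lfloor Mx\rfloor}$, so that $\Delta=\frac12\int_0^1|\bar p-1|$. In terms of the order statistics $U_{i:N}$ of $N$ independent uniform variables,
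\[
p(x)-\bar p(x)=\sum_{i=1}^N(a_i-a_{i-1})\big(\P(U_{i:N}\le x)-1[i/M\le x]\big).
\]
The last factor has $L^1$ norm $\E|U_{i:N}-i/M|$. This is at most $1/(2\sqrt M)$, because $U_{i:N}$ has mean $i/M$ and variance at most $1/(4M)$. By Lemma \ref{lem:deriv} and Theorem \ref{thm:cone}, $p'/m_1$ is a difference of two probability densities in $\C_{N-1}$. So \eqref{eq:bern} gives $\sum_i|a_i-a_{i-1}|\le2m_1$. Hence $\Delta-\Delta^\circ\le m_1/(2\sqrt M)\le M^{-1/12}$.

If $m_1>M^{5/12}$, then $\operatorname{Var}S_n\le V\le M/m_1^3\le M^{-1/4}$. By Chebyshev's inequality, $S_n^\circ$ falls in a fixed arc of length at most $2M^{-1/12}$ with probability at least $1-M^{-1/12}$. So $\Delta^\circ\ge1-3M^{-1/12}$, while $\Delta\le1$.
\end{proof}

\begin{example}
Let all $m_i=m$, with $m\to\infty$ and $n/m^2\to t\in(0,\infty)$. By Lyapunov's theorem, $S_n-\E S_n$ converges in law to a centred Gaussian of variance $t$. Lemma \ref{lem:fourier} gives $|\widehat p(\ell)|\le(1+n\ell^2/(8m^2))^{-1}$ for $|\ell|\ge2$, so the centred densities on the circle converge uniformly. Therefore
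\[
\Delta\longrightarrow\int_0^1\Big|\sum_{\ell\ge1}e^{-2\pi^2\ell^2t}\cos2\pi\ell x\,\Big|\,dx .
\]
\end{example}

\section{The greatest multiplier}\label{sec:cn}

By \eqref{eq:classical} and \eqref{eq:bern}, the Bernstein coefficients of $B_n(x)$ in degree $n$ are
\[
\beta_{n,k}:=\sum_{i=0}^k\binom kiB_{n-i}\qquad(0\le k\le n),
\]
and for $n\ge1$ they satisfy
\begin{equation}\label{eq:seidel}
\beta_{n,k+1}-\beta_{n,k}=\beta_{n-1,k},\qquad\beta_{n,n-k}=(-1)^n\beta_{n,k},\qquad\sum_{k=0}^n\beta_{n,k}=0 .
\end{equation}
These numbers form Seidel's difference table of the Bernoulli numbers \cite{Seidel}. Its central entries are the median Bernoulli numbers \cite[A085737 and A212196]{OEIS}. Since
\[
c_n=n!\big/\max_k\beta_{n,k},
\]
we must locate the largest entry of each row. This is a discrete counterpart of Lehmer's study \cite{Lehmer} of the extrema of $B_n(x)$. For even $n\ge2$, put $e_{n,k}:=(-1)^{n/2-1}\beta_{n,k}$.

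\begin{lemma}\label{lem:shape}
For even $n\ge2$ and $0\le k\le n/2$, the sequence $e_{n,k}$ is non-increasing in $k$, and $o_k:=(-1)^{n/2-1}\beta_{n+1,k}$ is non-negative.
\end{lemma}

\begin{proof}
The first assertion holds for $n=2$, where the values are $1/6$ and $-1/3$. Assume it for $n$. By \eqref{eq:seidel}, $e_{n,n/2}$ is the least term of a sequence with sum zero, so $e_{n,n/2}\le0$. The increments of $o_k$ are the $e_{n,k}$, so $o_k$ is concave for $0\le k\le n/2+1$. We have $o_0=0$. Also $o_{n/2+1}=-o_{n/2}$, which gives $2o_{n/2}=-e_{n,n/2}\ge0$. By concavity, $o_k\ge0$ for $0\le k\le n/2$. Finally $e_{n+2,k+1}-e_{n+2,k}=-o_k$, which gives the first assertion for $n+2$.
\end{proof}

\begin{lemma}\label{lem:sign}
For even $n\ge2$, we have $e_{n,k}>0$ if $0\le k\le n/4$, and $e_{n,k}<0$ if $n/4<k\le n/2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:shape} it suffices to treat $k=q$ and $k=q+1$, where $q=\lfloor n/4\rfloor$. For $n\le14$ the values are as follows.
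\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
n&2&4&6&8&10&12&14\\ \hline
e_{n,q}&\frac16&\frac1{30}&\frac1{42}&\frac1{105}&\frac7{165}&\frac{388}{15015}&\frac{556}{1365}\\
e_{n,q+1}&-\frac13&-\frac2{15}&-\frac1{105}&-\frac4{105}&-\frac4{165}&-\frac{2524}{15015}&-\frac{4148}{15015}
\end{array}
\]
Now let $n\ge16$ and $k\in\{q,q+1\}$. Then $x:=k/n\le5/16$ and $n-k\ge11$. Inserting the series in \eqref{eq:classical} into the definition of $\beta_{n,k}$, we find
\begin{equation}\label{eq:pade}
e_{n,k}=\frac{2\,n!}{(2\pi)^n}\sum_{\ell\ge1}\frac{\Re P(2\pi\ii\ell)}{\ell^n},\qquad\text{where}\quad P(z):=\sum_{j=0}^k\frac{\binom kj}{\binom nj}\frac{z^j}{j!}.
\end{equation}
We have $\binom kj/\binom nj\le x^j$, and $\zeta(s)-1\le2^{-s}(1+\frac2{s-1})\le\frac65\,2^{-s}$ for $s\ge11$. So the terms $\ell\ge2$ of the sum in \eqref{eq:pade} contribute, in absolute value, at most
\[
\sum_{2j\le k}\frac{(2\pi x)^{2j}}{(2j)!}\big(\zeta(n-2j)-1\big)\le\frac65\,2^{-n}\cosh\frac{5\pi}4<31\cdot2^{-n}<\frac2{n^2}.
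\]
By Lemma \ref{lem:phase}, the term $\ell=1$ is at least $2/n^2$ for $k=q$, and at most $-2/n^2$ for $k=q+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cn}]
For even $n$, Lemma \ref{lem:shape} and the symmetry in \eqref{eq:seidel} show that $\beta_{n,k}$ is largest at $k=0$ if $n\equiv2\pmod4$, and at $k=n/2$ if $n\equiv0\pmod4$. This largest value is positive, since the row is non-zero and has sum zero.

For odd $n$ the row is antisymmetric, so its maximum is $\max_{k<n/2}|\beta_{n,k}|$. The case $n=1$ is immediate. For $n\ge3$, Lemma \ref{lem:shape} shows that $|\beta_{n,k}|$ has increments $e_{n-1,k}$ in the range $0\le k<n/2$. By Lemma \ref{lem:sign}, it increases up to $k=\lfloor(n-1)/4\rfloor+1=\lceil n/4\rceil$ and decreases afterwards. This proves the formula for $c_n$.

For the expansion, apply Theorem \ref{thm:main} to $p=1-2^nb_n$ with $N=n$. With $x=k/n$, it gives
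\[
\frac{(2\pi)^n}{n!}\beta_{n,k}=-2\Big(1+\frac{2\pi^2x(1-x)}n\Big)\cos\Big(2\pi x-\frac{n\pi}2\Big)+O(n^{-2}).
\]
At $k=k_n$ we have $x=0$, $x=\frac14+O(1/n)$ or $x=\frac12$. In each case the cosine has absolute value $1+O(n^{-2})$.
\end{proof}

\begin{remark}
For $n\equiv2\pmod4$ we get $c_n=n!/B_n=(2\pi)^n/(2\zeta(n))$. No larger multiplier keeps $1-c\,b_n$ non-negative, even at the single point $0$.
\end{remark}

\appendix

\section{The Fourier coefficients of the beta densities}\label{app:fourier}

\begin{proof}[Proof of Lemma \ref{lem:fourier}]
Let $X$ have density $g_m$. For $\omega>0$, put $\phi(\omega)=\E\,e^{-\ii\omega X}$ and $u=\omega^2/m^2$. Integrating $\int_0^1(1-x)^me^{-\ii\omega x}dx$ by parts gives
\[
(m+\ii\omega)\phi(\omega)=m+\ii\omega\,\E[Xe^{-\ii\omega X}].
\]
Therefore $|\phi(\omega)|^2=R/(1+u)$, where
\[
R:=\Big|1+\frac{\ii\omega}m\E[Xe^{-\ii\omega X}]\Big|^2=1+\frac{2\omega}m\E[X\sin\omega X]+u\,\big|\E[Xe^{-\ii\omega X}]\big|^2 .
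\]
We have two upper bounds:
\begin{equation}\label{eq:R}
R\le1+\frac{4u}{m+2},\qquad R\le\Big(1+\frac1m\Big)^2 .
\end{equation}
The first follows from $\sin\omega X\le\omega X$ and
\[
2m\,\E X^2+(\E X)^2=\frac{4m}{(m+1)(m+2)}+\frac1{(m+1)^2}\le\frac4{m+2}.
\]
For the second, $xg_m(x)$ is unimodal, vanishes at $0$ and $1$, and has maximum $(1-1/m)^{m-1}\le1/2$. Integration by parts then gives $|\omega\,\E[Xe^{-\ii\omega X}]|\le1$.

Take $\omega=2\pi$, so that $u=w:=4\pi^2/m^2$. Since $xg_m(x)\ge(1-x)g_m(1-x)$ on $[0,1/2]$, we have $\E[X\sin2\pi X]\ge0$. Hence $R\ge1$ and
\begin{equation}\label{eq:low}
|\widehat g_m(1)|^2\ge(1+w)^{-1}\ge e^{-w}.
\end{equation}
For $m\ge3$ we have $w<5$, and \eqref{eq:R} gives $|\widehat g_m(1)|^2\le1-\frac{w}{5(1+w)}\le1-m^{-2}$. The bound $1-m^{-2}$ also holds for $m=2$, because $|\widehat g_2(\ell)|^2=(\pi\ell)^{-2}$ for $\ell\ne0$. This proves the first part of the lemma.

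Now take $\omega=2\pi\ell$ with $\ell\ge2$, so that $u=w\ell^2$. We claim that $|\widehat g_m(\ell)|^2\le(1+u/3)^{-1}$. For $m=2$ the left side is $1/u$, and $u\ge3/2$. For $m\ge3$ the claim reads $R\le1+2u/(3+u)$. If $u\ge2$, it follows from $R\le16/9<9/5$. If $u<2$, then $m^2>8\pi^2$, so $m\ge9$ and $\frac4{m+2}<\frac25<\frac2{3+u}$; the first bound in \eqref{eq:R} applies.

Combine the claim with \eqref{eq:low}, $w\le\pi^2$ and $\ell^2/3-1\ge\ell^2/12$ to obtain
\[
\frac{|\widehat g_m(\ell)|^2}{|\widehat g_m(1)|^2}\le\frac{1+w}{1+w\ell^2/3}\le\Big(1+\frac{w\ell^2}{12(1+\pi^2)}\Big)^{-1}\le\Big(1+\frac{\ell^2}{4m^2}\Big)^{-1}.
\]
Negative $\ell$ follow by conjugation.
\end{proof}

\section{Complement to the proof of Lemma \ref{lem:sign}}\label{app:phase}

The polynomial $P$ in \eqref{eq:pade} is the numerator of a Pad\'e approximant to $e^z$. The recursion \eqref{eq:G} for its squared modulus amounts to a terminating case of Ramanujan's product formula for ${}_1F_1$ (see \cite{Bailey}). We derive it together with the formula for the argument that we need.

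\begin{lemma}\label{lem:phase}
Let $n\ge16$ be even and $q=\lfloor n/4\rfloor$. Then $\Re P(2\pi\ii)\ge2/n^2$ if $k=q$, and $\Re P(2\pi\ii)\le-2/n^2$ if $k=q+1$.
\end{lemma}

\begin{proof}
Comparing coefficients shows that $zP''-(n+z)P'+kP=0$. With $\nu=n/2-k$, the function $y(\omega)=e^{-\ii\omega/2}P(\ii\omega)$ therefore satisfies
\[
\omega y''=ny'-(\omega/4-\ii\nu)y .
\]
For real $\omega$, the functions $G=|y|^2$, $L=|y'|^2$ and $W=\Im(\bar yy')$ are even polynomials of degree at most $2k<n$. The differential equation gives
\[
\omega W'=nW+\nu G,\qquad\omega L'=2nL-\tfrac14\omega G'+2\nu W,\qquad\omega G''=2\omega L+nG'-\tfrac12\omega G .
\]
In terms of the coefficients $G_j,L_j,W_j$ of $\omega^{2j}$, these read
\begin{gather*}
W_j=-\frac{\nu G_j}{n-2j},\qquad2(n-j)L_j=\frac j2G_j-2\nu W_j,\\
(2j+2)(n-2j-1)G_{j+1}=\frac12G_j-2L_j .
\end{gather*}
We have $G_0=1$, and eliminating $L_j$ and $W_j$ gives
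\begin{equation}\label{eq:G}
(j+1)G_{j+1}=\frac{(k-j)(n-k-j)}{(n-j)(n-2j)(n-2j-1)}\,G_j\qquad(0\le j<k).
\end{equation}
So $G_0,\dots,G_k$ are positive and $|P(\ii\omega)|\ge1$. Let $\varphi(\omega)$ be the continuous argument of $P(\ii\omega)$ with $\varphi(0)=0$. Then $\varphi'=\frac12+W/G$. With $x=k/n$, the formula for $W_j$ yields
\[
\varphi(2\pi)=2\pi x-\eta,\qquad\eta:=\Big(\frac12-x\Big)\int_0^{2\pi}\frac HG\,d\omega,\qquad H:=\sum_{j=1}^k\frac{2j}{n-2j}G_j\omega^{2j}.
\]

In \eqref{eq:G} we have $\frac{k-j}{n-2j}\le x$, $\frac{n-k-j}{n-j}\le1-x$ and $n-2j-1\ge n-2k+1\ge7$. Also $x(1-x)\le55/256$, since $x\le5/16$. Hence $H\le\frac2{n-2k}\cdot\frac{55}{256\cdot7}\,\omega^2G$, and
\[
0\le\eta\le\frac1n\cdot\frac{55}{256\cdot7}\cdot\frac{8\pi^3}3<\frac{2.54}n .
\]

If $k=q+1$, then $2\pi x\ge\pi/2+\pi/n$, so $\pi/2+0.6/n\le\varphi(2\pi)\le5\pi/8$. Therefore
\[
\Re P(2\pi\ii)\le-\sin(0.6/n)\le-2/n^2 .
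\]

If $k=q$, then $7/32\le x\le1/4$, and $G_1=x(1-x)/(n-1)\ge1/(6n)$. Since $H\ge\frac2n(G-1)$ and $4\pi^2\le3n$, for $0\le\omega\le2\pi$ we have
\[
\frac HG\ge\frac2n\cdot\frac{G_1\omega^2}{1+G_1\omega^2}\ge\frac2n\cdot\frac{\omega^2}{6n+\omega^2}\ge\frac{2\omega^2}{9n^2}.
\]
Thus $\eta\ge4\pi^3/(27n^2)>4/n^2$. It follows that $0<\varphi(2\pi)\le\pi/2-4/n^2$, and so $\Re P(2\pi\ii)\ge\sin(4/n^2)\ge2/n^2$.
\end{proof}

\end{document}
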